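\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\title{A short proof of the power law for the conductance of a randomly biased subcritical tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Ph{\mathbb{P}_{h,\nu}}
\def\Eh{\mathbb{E}_{h,\nu}}
\def\one{\mathbf{1}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{hyp}{Hypothesis}

\begin{document}
\maketitle

\begin{abstract}
Ben Arous and Hammond proved that the total conductance of a subcritical Galton-Watson tree with independent non-lattice edge biases has a pure power-law tail. We give a short proof of this theorem, including their formula for the constant, and deduce the tail of the mean return time of the associated walk. The tree is grown towards its root from a vertex chosen in proportion to its weight. This writes the rescaled tail exactly as the mean of a series whose terms are bounded by a geometric progression. The limit then follows from the classical defective renewal theorem and Fatou's lemma. Neither an analysis of the tree conditioned on high conductance nor implicit renewal theory is needed.
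\end{abstract}

\section{Introduction}

A biased walk in a disordered medium loses time in dead ends. On a supercritical Galton-Watson tree with leaves, the dead ends are subcritical trees, and a strong enough bias reduces the speed to zero \cite{LPP96}. For constant bias, the time spent in such a trap has a log-periodic tail, which obstructs a scaling limit \cite{BAFGH}. Ben Arous and Hammond \cite{BH} showed that the oscillation disappears when the biases are random and non-lattice, and Hammond \cite{Hammond} went on to obtain a stable limit law for the walk. The purpose of this paper is to give a short proof of the main theorem of \cite{BH}.

We begin with the model.

\begin{definition}
A weighted tree is a finite tree $T$, with root $\phi$, each of whose edges carries a positive number, called its bias. The weight $\omega(v)$ of a vertex $v$ is the product of the biases between $\phi$ and $v$, with $\omega(\phi)=1$. The weight, or total conductance, of $T$ is
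$$
\omega(T)=\sum_{v\in V(T)}\omega(v).
$$
We write $|v|$ for the distance from $\phi$ to $v$, and $D(T)=\max_v|v|$ for the depth.
\end{definition}

\begin{definition}
Give the edge between $v\neq\phi$ and its parent the conductance $\omega(v)$. The biased walk on $T$ leaves each vertex by an edge chosen with probability proportional to conductance. Let $\tau(T)$ be the mean time that the walk started at $\phi$ takes to return there. If $T$ has no edges, set $\tau(T)=0$.
\end{definition}

Under $\Ph$, the tree $T$ is a Galton-Watson tree with offspring law $h=\{h_k:k\geq0\}$, whose edges have independent biases of law $\nu$. The root has $N$ offspring. We write $\beta_1,\ldots,\beta_N$ for the biases of the edges leading to them, and $T^{(1)},\ldots,T^{(N)}$ for the weighted trees of which they are the roots. The hypotheses are those of \cite{BH}.

\begin{hyp}\label{hyph}
The mean $m_h=\sum_k kh_k$ lies in $(0,1)$, and $h$ has an exponentially decaying tail.
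\end{hyp}

\begin{hyp}\label{hypnu}
The law $\nu$ is supported in an interval $[q,Q]$ with $1<q<Q<\infty$, and $\log{\rm supp}(\nu)$ generates a dense subgroup of $\mathbb{R}$.
\end{hyp}

\begin{definition}
The exponent $\chi>0$ and the constant $\kappa>0$ are specified by
$$
m_h\int y^\chi\,\nu(dy)=1,
\qquad
\frac1\kappa=\chi\, m_h\int y^\chi\log y\;\nu(dy).
$$
\end{definition}

The next two results are Theorems 1 and 2 of \cite{BH}. The second is the main one, and the first is a consequence of it. The symbol $\sim$ means that the ratio of the two sides tends to one at infinity.

\begin{theorem}\label{thmreturn}
Under Hypotheses \ref{hyph} and \ref{hypnu}, there is $c_1\in(0,\infty)$ for which
$$
\Ph\big(\tau(T)>x\big)\sim c_1x^{-\chi}.
$$
\end{theorem}

\begin{theorem}\label{thmweight}
Under Hypotheses \ref{hyph} and \ref{hypnu},
$$
\Ph\big(\omega(T)>u\big)\sim d_1u^{-\chi},
$$
where
\begin{equation}\label{eqdone}
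d_1=\kappa\lim_{k\to\infty}\Eh\big(\omega(T)^\chi\one_{D(T)=k}\big),
\end{equation}
and this limit exists in $(0,\infty)$.
\end{theorem}

\noindent{\bf Remark.} The constant in Theorem \ref{thmreturn} is
\begin{equation}\label{eqcone}
c_1=2^\chi d_1\,\Eh\sum_{i=1}^N\Big(\frac{\beta_i}{\beta_1+\cdots+\beta_N}\Big)^\chi .
\end{equation}
This corrects the value printed in the arXiv version of \cite{BH}; see Section \ref{secreturn}. That paper also studies the shape of a tree of high weight and the exponential law of its return time. We neither use nor reprove those results.

\subsection{Earlier proofs and related ideas}

In \cite{BH}, the weight $\omega(T)$ is approximated by the contribution of the vertices near a deepest one. To justify this, the side branches are shown to be small under conditioning on $\omega(T)>u$, by a surgery on trees that occupies a long appendix.

The shortest earlier route that we know starts from the recursion
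\begin{equation}\label{eqrec}
\omega(T)=1+\sum_{i=1}^N\beta_i\,\omega\big(T^{(i)}\big),
\end{equation}
to which the results of Jelenkovi\'c and Olvera-Cravioto \cite{JOC} apply. These extend Goldie's implicit renewal theory \cite{Goldie} to trees. The tail solves a renewal equation whose forcing term involves the unknown tail itself. One bounds the moments of $\omega(T)$, proves that enough cancellation occurs for the forcing term to be integrable, smooths the equation so that the key renewal theorem applies, and finally removes the smoothing. The constant appears as the mean of a difference, so that further arguments are needed for its positivity (see \cite{ADM,JOCmax} for the general case) and for (\ref{eqdone}).

Of these steps, the proof below retains a moment bound and one use of a renewal theorem. It rests on a single identity with non-negative terms, Lemma \ref{lemid}. Three choices of test function in this identity give the moment bound, the tail and (\ref{eqdone}). There is no cancellation to estimate and no smoothing, and the constant is the mean of a positive random variable. We do use that the biases are independent and at least $q>1$, which \cite{JOC} does not require.

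The ingredients have precedents. The identity is a form of the spinal change of measure of \cite{LPP95,Lyons}. Trees are grown towards the root by Aldous \cite{Aldous} and by Geiger \cite{Geiger}, whose construction is applied to traps in \cite{BAFGH}. Guivarc'h \cite{Guivarch} and Liu \cite{Liu} use size-biasing to turn the homogeneous version of (\ref{eqrec}) into an affine recursion, to which they apply Kesten's theorem. Freezing a convergent perturbation of a random walk is an idea of nonlinear renewal theory \cite{LaiSiegmund}. Tail constants are represented under a tilted law in \cite{Siegmund,ESZ,CV} for affine recursions, and by spinal methods in \cite{Madaule,BCOP,CRM} for extremes and martingale limits of branching random walks. What we add is the observation that, once the distinguished vertex is chosen in proportion to its weight, the pathwise inequalities (\ref{eqpath}) supply all the uniformity that the present problem requires.

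\subsection{The structure of the paper}

Section \ref{secrenewal} states the renewal theorem that we use. Section \ref{secgrow} constructs the growing tree and proves the identity and the moment bound. Theorem \ref{thmweight} is proved in Section \ref{secweight}, and Theorem \ref{thmreturn} in Section \ref{secreturn}.

\section{The input from defective renewal theory}\label{secrenewal}

The defective renewal theorem \cite[Section XI.6]{Feller} reads as follows. Let $X_1,X_2,\ldots$ be independent copies of a positive non-lattice random variable $X$. Let $p\in(0,1)$ and $\theta>0$ satisfy $p\,\E e^{\theta X}=1$ and $\E(Xe^{\theta X})<\infty$. Then, as $t\to\infty$,
$$
\sum_{n\geq0}p^n\,\P\big(X_1+\cdots+X_n>t\big)\sim\frac{e^{-\theta t}}{\theta p\,\E(Xe^{\theta X})}.
$$

\begin{definition}
Let $\nu^*$ be the probability measure $m_hy^\chi\nu(dy)$. Under a law $\P^*$, let $A_1,A_2,\ldots$ be independent with law $\nu^*$. Set $\Pi_0=1$ and $\Pi_n=A_1\cdots A_n$, and
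$$
U(x)=\E^*\sum_{n\geq0}\Pi_n^{-\chi}\,\one_{\Pi_n>x}.
$$
\end{definition}

\begin{lemma}\label{lemren}
We have $U(x)\sim\kappa x^{-\chi}$.
\end{lemma}

\noindent{\bf Proof.} The $n$-th term of $U(x)$ is $m_h^n$ times the probability that a product of $n$ independent samples of $\nu$ exceeds $x$. Apply the theorem above with $p=m_h$, $\theta=\chi$, $t=\log x$ and $e^X$ of law $\nu$. $\Box$

\section{Growing the tree towards its root}\label{secgrow}

\subsection{The construction and an identity}

\begin{definition}\label{defgrow}
We construct weighted trees $T_0,T_1,\ldots$ under $\P^*$, making all new choices independently of one another and of $\{A_n\}$. The tree $T_0$ has law $\Ph$. To form $T_n$, take a new root with $K_n$ offspring, where
$$
\P^*(K_n=k)=kh_k/m_h .
$$
The first offspring is the root of $T_{n-1}$, and its edge has bias $A_n$. The other $K_n-1$ are the roots of fresh samples of $\Ph$, and their edges have biases of law $\nu$.

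Set $W_n=\omega(T_n)$ and $R_n=W_n/\Pi_n$. Let $B_0=W_0$ and, for $n\geq1$, let $B_n$ be the total weight in $T_n$ of the vertices that do not belong to $T_{n-1}$.
\end{definition}

The sequence $\{B_n\}$ is independent of the sequence $\{A_n\}$, and $B_1,B_2,\ldots$ have a common law. Moreover,
$$
W_n=A_nW_{n-1}+B_n,
\qquad\text{so that}\qquad
R_n=\sum_{j=0}^n\frac{B_j}{\Pi_j}.
$$
Put $S_k=R_k+\sum_{j>k}q^{-j}B_j$. Since every $A_j$ is at least $q$,
\begin{equation}\label{eqpath}
W_{n+1}\geq qW_n
\qquad\text{and}\qquad
1\leq R_k\leq R_n\leq S_k
\qquad(0\leq k\leq n).
\end{equation}
Note that neither $R_k$ nor $S_k$ involves $A_{k+1},A_{k+2},\ldots$.

\begin{lemma}\label{lemid}
Let $F$ be a non-negative measurable function of a weighted tree that is unchanged when siblings are reordered. Then
$$
\Eh\big(\omega(T)^\chi F(T)\big)=\E^*\sum_{n\geq0}R_n^{\chi-1}F(T_n).
$$
\end{lemma}

\noindent{\bf Proof.} Let $Y_n(T)=\sum_{|v|=n}\omega(v)$. We show by induction that, for every such $F$,
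\begin{equation}\label{eqgen}
\Eh\big(Y_n(T)F(T)\big)=\E^*\big(\Pi_n^{1-\chi}F(T_n)\big).
\end{equation}
For $n=0$, this holds because $T_0$ has law $\Ph$. For $n\geq1$, we have $Y_n(T)=\sum_{i\leq N}\beta_iY_{n-1}(T^{(i)})$. By symmetry among the offspring of the root, the left-hand side of (\ref{eqgen}) equals
$$
\sum_{k\geq1}kh_k\int y\;\Eh\Big(Y_{n-1}\big(T^{(1)}\big)F(T)\,\Big\vert\,N=k,\ \beta_1=y\Big)\,\nu(dy).
$$
Apply the inductive hypothesis to $T^{(1)}$, with the rest of $T$ held fixed. This replaces $T^{(1)}$ by $T_{n-1}$, and the factor $Y_{n-1}(T^{(1)})$ by $\Pi_{n-1}^{1-\chi}$. Since
$$
kh_k\;y\,\nu(dy)=\P^*(K_n=k)\;y^{1-\chi}\,\nu^*(dy),
$$
the result is the right-hand side of (\ref{eqgen}).

Now sum (\ref{eqgen}) over $n$, using $\sum_nY_n(T)=\omega(T)$, and replace $F$ by $\omega^{\chi-1}F$. $\Box$

\subsection{A moment bound}

We write $a_+=\max\{a,0\}$, and take a zeroth power always to be one.

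\begin{lemma}\label{lemmom}
For each $t\in(0,\chi)$, we have $\E^*S_0^t<\infty$.
\end{lemma}

\noindent{\bf Proof.} By induction on $\lceil t\rceil$, we may assume that $\E^*S_0^{(t-1)_+}<\infty$, this being trivial when $t\leq1$. Lemma \ref{lemid} with $F=\omega^{t-\chi}$ and (\ref{eqpath}) give
$$
\Eh\,\omega(T)^t=\E^*\sum_{n\geq0}R_n^{t-1}\Pi_n^{t-\chi}
\leq\E^*S_0^{(t-1)_+}\sum_{n\geq0}q^{-n(\chi-t)}<\infty .
$$
Thus $\E^*B_0^t<\infty$. Given $K_1$, the variable $B_1$ is one plus a sum of $K_1-1$ terms, each the product of a sample of $\nu$ and an independent copy of $\omega(T)$. By Minkowski's inequality if $t\geq1$, and by subadditivity of $x\mapsto x^t$ if $t\leq1$,
$$
\E^*B_1^t\leq\E^*K_1^{\max\{1,t\}}\cdot\int y^t\,\nu(dy)\cdot\Eh\,\omega(T)^t<\infty .
$$
The same inequalities, applied to $S_0=\sum_{j\geq0}q^{-j}B_j$, complete the proof. $\Box$

\section{The proof of Theorem \ref{thmweight}}\label{secweight}

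By Lemma \ref{lemmom}, $S_0$ is almost surely finite. Hence $R_k$ and $S_k$ converge almost surely to a common limit $R\in[1,S_0]$. By the same lemma,
$$
M=\frac{S_0^{(\chi-1)_+}}{1-q^{-\chi}}
$$
is integrable. As $0<R^{\chi-1}\leq M$, we have $\E^*R^{\chi-1}\in(0,\infty)$. The theorem is therefore a consequence of the next two lemmas.

\begin{lemma}\label{lemtail}
As $u\to\infty$, $\;u^\chi\,\Ph\big(\omega(T)>u\big)\to\kappa\,\E^*R^{\chi-1}$.
\end{lemma}

\noindent{\bf Proof.} Lemma \ref{lemid} with $F=(u/\omega)^\chi\one_{\omega>u}$ shows that $u^\chi\,\Ph(\omega(T)>u)=\E^*Z(u)$, where
$$
Z(u)=\sum_{n\geq0}R_n^{\chi-1}\Big(\frac{u}{W_n}\Big)^\chi\one_{W_n>u}
=u^\chi\sum_{n\geq0}R_n^{-1}\,\Pi_n^{-\chi}\,\one_{\Pi_nR_n>u}.
$$
By (\ref{eqpath}), the values of $W_n$ that exceed $u$ are, in order, greater than $u,qu,q^2u,\ldots$, while $R_n^{\chi-1}\leq S_0^{(\chi-1)_+}$. The first expression thus gives $Z(u)\leq M$ for every $u>0$.

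Fix $k$. Let $Z_k(u)$ be the average of $Z(u)$ over $A_{k+1},A_{k+2},\ldots$, with $A_1,\ldots,A_k$ and the whole sequence $\{B_j\}$ held fixed. The quantities $M,W_k,\Pi_k,R_k$ and $S_k$ are constant in this average. In particular, $Z_k(u)\leq M$.

Once $u\geq W_k$, the terms of $Z(u)$ with $n<k$ vanish. In the remaining terms of the second expression, we use $R_k\leq R_n\leq S_k$. Since $\{\Pi_{k+j}/\Pi_k:j\geq0\}$ has the law of $\{\Pi_j:j\geq0\}$, averaging yields
$$
\frac{u^\chi}{S_k\Pi_k^\chi}\,U\Big(\frac{u}{\Pi_kR_k}\Big)
\leq Z_k(u)\leq
\frac{u^\chi}{R_k\Pi_k^\chi}\,U\Big(\frac{u}{\Pi_kS_k}\Big).
$$
By Lemma \ref{lemren}, the outer terms tend to $\kappa R_k^\chi/S_k$ and $\kappa S_k^\chi/R_k$ as $u\to\infty$. We have $\E^*Z_k(u)=\E^*Z(u)$, so Fatou's lemma, applied to $Z_k(u)$ and to $M-Z_k(u)$, gives
$$
\E^*\frac{\kappa R_k^\chi}{S_k}
\leq\liminf_{u\to\infty}\E^*Z(u)
\leq\limsup_{u\to\infty}\E^*Z(u)
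\leq\E^*\min\Big\{M,\frac{\kappa S_k^\chi}{R_k}\Big\}.
$$
Let $k\to\infty$, so that $R_k$ and $S_k$ tend to $R$. The lower limit of the left-hand side is at least $\kappa\,\E^*R^{\chi-1}$, by Fatou's lemma. The limit of the right-hand side is at most $\kappa\,\E^*R^{\chi-1}$, by dominated convergence. $\Box$

\medskip

This proves the power law, with $d_1=\kappa\,\E^*R^{\chi-1}$. It remains to put the constant in the form (\ref{eqdone}).

\begin{lemma}\label{lemdepth}
As $k\to\infty$, $\;\Eh\big(\omega(T)^\chi\one_{D(T)=k}\big)\to\E^*R^{\chi-1}$.
\end{lemma}

\noindent{\bf Proof.} By Lemma \ref{lemid} with $F=\one_{D=k}$, the left-hand side is the mean of
\begin{equation}\label{eqdepth}
\sum_{n\geq0}R_n^{\chi-1}\one_{D(T_n)=k}.
\end{equation}
The depths $D(T_n)$ are strictly increasing. Hence (\ref{eqdepth}) has at most one non-zero term, and is at most $M$.

Since $D(T_{n-1})\geq n-1$, we have $D(T_n)=D(T_{n-1})+1$ unless one of the $K_n-1$ fresh trees used to form $T_n$ has depth at least $n$. Generation $n$ of such a tree has mean size $m_h^n$, so this event has probability at most $m_h^n\,\E^*K_1$. By the Borel-Cantelli lemma, there is almost surely an integer $L$ such that $D(T_n)=n+L$ for all large $n$. For large $k$, then, (\ref{eqdepth}) equals $R_{k-L}^{\chi-1}$, which tends to $R^{\chi-1}$. Dominated convergence completes the proof of the lemma, and of Theorem \ref{thmweight}. $\Box$

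\medskip

\noindent{\bf Remark.} Lemma \ref{lemmom} was needed only for $t\leq\max\{1,\chi-1\}$. The exponential tail in Hypothesis \ref{hyph} may therefore be replaced by the condition $\sum_kk^{\max\{2,\chi\}}h_k<\infty$. The upper bound $Q$ served only to ensure that $\chi$ exists and that $\int y^\chi\log y\,\nu(dy)<\infty$.

\section{The proof of Theorem \ref{thmreturn}}\label{secreturn}

Suppose that $N\geq1$, and write $\sigma=\beta_1+\cdots+\beta_N$. The walk is reversible for the measure that assigns to a vertex the sum of the conductances of its edges. This measure has total mass $2(\omega(T)-1)$, of which $\sigma$ lies at the root. In a finite irreducible Markov chain, the mean return time to a state is the reciprocal of its stationary probability. By (\ref{eqrec}), then,
\begin{equation}\label{eqkac}
\tau(T)=\frac{2(\omega(T)-1)}{\sigma}=\sum_{i=1}^N\frac{2\beta_i}{\sigma}\,\omega\big(T^{(i)}\big).
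\end{equation}

If $X$ and $X'$ are independent and non-negative, with tails asymptotic to $ax^{-\chi}$ and $a'x^{-\chi}$, then $\P(X+X'>x)\sim(a+a')x^{-\chi}$. This standard fact follows by letting $x\to\infty$ and then $\epsilon\downarrow0$ in
\begin{align*}
\P\big(\max\{X,X'\}>x\big)&\leq\P(X+X'>x)\\
&\leq\P\big(\max\{X,X'\}>(1-\epsilon)x\big)+\P(X>\epsilon x)\,\P(X'>\epsilon x).
\end{align*}
Given $N$ and $\beta_1,\ldots,\beta_N$, the trees $T^{(i)}$ are independent with law $\Ph$. Theorem \ref{thmweight} and (\ref{eqkac}) thus imply that
$$
x^\chi\,\Ph\big(\tau(T)>x\,\big\vert\,N,\beta_1,\ldots,\beta_N\big)
\to d_1\sum_{i=1}^N\Big(\frac{2\beta_i}{\sigma}\Big)^\chi .
$$
Since $\tau(T)\leq2\max_i\omega(T^{(i)})$, the left-hand side is at most
$$
2^\chi N\sup_{u>0}u^\chi\,\Ph\big(\omega(T)>u\big),
$$
which is integrable by Theorem \ref{thmweight}. The event $N=0$ contributes nothing. Dominated convergence gives the theorem, with the constant (\ref{eqcone}), which is positive because $h_0<1$. $\Box$

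\medskip

\noindent{\bf Remark.} The arXiv version of \cite{BH} has $N$ in place of $\sigma$ in the first equality of (\ref{eqkac}), and states that $c_1=2^{-\chi}d_1\sum_kh_kk^{1-\chi}$. Two examples show that a correction is needed. On a single edge, the return time is $2$ whatever the bias, in agreement with (\ref{eqkac}). If $h_0+h_1=1$, then $\tau(T)$ is twice a copy of $\omega(T)$ with probability $h_1$, and zero otherwise, so that $c_1=2^\chi h_1d_1$. Theorem \ref{thmweight} and its constant are unaffected.

\end{document}
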